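\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\Coext}{\operatorname{Coext}}
\newcommand{\Cohom}{\operatorname{Cohom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
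\newcommand{\hit}{\rightharpoonup}
\newcommand{\gve}{\varepsilon}
\newcommand{\gvf}{\varphi}

\begin{document}

\title[A short proof of the calculus on the cyclic dual of $\Ext$]
{A short proof of the noncommutative calculus on the cyclic dual of $\Ext$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a left and right Hopf algebroid $U$ and a stable anti Yetter-Drinfel'd contramodule $M$, Kowalzig proved that the cyclic dual of the complex computing $\Ext$ computes $\Coext$ and is a cyclic opposite module over the operad computing $\Cotor$. This yields a noncommutative calculus. We give a short, self-contained proof of his theorem. The complexes for $\Ext$ and $\Coext$ both arise by evaluating $U$-linear maps $U^{\otimes n+1}\to M$. On such maps, the operad acts by precomposition and the cyclic operator rotates the arguments. We recover the original formul\ae, and find that the calculus exists without the right Hopf condition.
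\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Aims and objectives}

In a noncommutative calculus \cite{GDT,TT}, a Gerstenhaber algebra acts on a graded module by a contraction and a Lie derivative, and Cartan's formula ties these to a differential. Kowalzig showed in \cite{Ko1} that every cyclic opposite module over an operad with multiplication produces a calculus. The main theorem of \cite{Ko4} provides such a module over the cobar operad of a Hopf algebroid $(U,A)$, namely the cyclic dual of the complex computing $\Ext_U(A,M)$.

The proof in \cite{Ko4}, which is the only one we know of, works on the spaces $\Hom_A(U^{\otimes n},M)$. There, one of the $n+1$ arguments to be rotated has been eliminated by a Hopf-Galois map, and it has to be reconstructed each time the cyclic operator or the extra operation $\bullet_0$ is applied. The result is a series of long computations with nested translation maps, based on a list of twenty-one identities. Our aim is to show that these computations disappear if the eliminated argument is kept, that is, if one works on $\Hom_U(U^{\otimes n+1},M)$. One short lemma then gives all the axioms of a cyclic opposite module, and the rest consists in evaluating maps on suitable tensors. The translation maps enter only through their defining equations.

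The ingredients have a history. That traces on a monoidal category produce cyclic modules is an idea developed by Kaledin \cite{Kal} and by Hassanzadeh, Khalkhali, and Shapiro \cite{HKS}. That $\Hom_U(-,M)$ is such a trace was shown by Kobyzev and Shapiro \cite{KS} in the presence of an antipode. Kowalzig \cite[Thm.~1.2]{Ko5} proved it for left Hopf algebroids, made the trace explicit, and derived from it the cocyclic operator on the complex computing $\Ext$. Thus the statements of Lemma~\ref{rotation} and Eq.~\eqref{thetatau} below are known. In those papers, the trace is reached through internal Homs and an equivalence between contramodules and the centre of a bimodule category; we replace this by a direct check of a few lines. The view of the cobar complex as a coendomorphism operad can be found, for bialgebras, in Menichi's article \cite{Men}, and the operadic action we use is modelled on \cite[Ex.~3.2]{Ko1}. Our contribution is to show that these ideas, in elementary form, suffice for the whole theorem of \cite{Ko4}, explicit formul\ae\ included.

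\subsection{Main results}

Let $\cO(p):=U^{\otimes p}$ be the operad with multiplication that computes $\Cotor_U(A,A)$. Let $D_\bullet(U,M)$ and $C^\bullet(U,M)$ be the standard complexes for $\Coext^U(A,M)$ and $\Ext_U(A,M)$. These objects are recalled in \S\ref{complexes}. The theorem to be proved combines \cite[Lem.~4.2, Thm.~4.4, Thm.~5.2]{Ko4}.

\begin{theorem}[Kowalzig]
\label{main}
Let the left bialgebroid $(U,A)$ be left and right Hopf, and let $(M,\gamma)$ be a stable anti Yetter-Drinfel'd contramodule. Then the spaces $\cM(n):=\Hom_A(U^{\otimes n},M)$ form a cyclic unital opposite $\cO$-module with
\begin{align}
\label{Mi}
(\gvf\bullet_i f)(u^1|\ldots|u^m)&=f(u^1|\ldots|u^i\gvf|\ldots|u^m),\qquad 1\le i\le m,\\
\label{M0}
\big((u|y)\bullet_0 f\big)(x)&=\gamma_v\big(v_{[+]}(u\hit f)(v_{[-]}y\,|\,x)\big),\\
\label{Mt}
(tf)(u^1|\ldots|u^n)&=\gamma_v\big((vu^1\hit f)(u^2|\ldots|u^n|1)\big).
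\end{align}
Here $f\in\cM(n)$, $\gvf\in\cO(p)$, $m=n-p+1$, $u\in U$, $y\in U^{\otimes p-1}$, $x\in U^{\otimes m}$, and $u\hit f:=u_{[+]}f(u_{[-]}\,-)$. The map $\xi\colon C^n(U,M)\to\cM(n)$ given by
\begin{equation}
\label{xi}
(\xi c)(u^1|\ldots|u^n):=u^1_+\,c(u^1_-u^2_+,\ldots,u^{n-1}_-u^n_+,u^n_-)
\end{equation}
is an isomorphism from the cyclic dual of $C^\bullet(U,M)$ to the cyclic $k$-module underlying $\cM$. The chain complex of $\cM$ is isomorphic to $D_\bullet(U,M)$.
\end{theorem}

In \S\ref{right}, we read this off from the following statement, which is proved in Theorems \ref{opposite}, \ref{coext}, and \ref{dual}.

\begin{theorem}
\label{main2}
Let $(U,A)$ be a left Hopf algebroid and $(M,\gamma)$ a stable anti Yetter-Drinfel'd contramodule. Then the spaces $\cN(n):=\Hom_U(U^{\otimes n+1},M)$ form a cyclic unital opposite $\cO$-module with
\begin{align}
\label{Ni}
(\gvf\bullet_iF)(u^0|\ldots|u^m)&:=F(u^0|\ldots|u^i\gvf|\ldots|u^m),\qquad 0\le i\le m,\\
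\label{Nt}
(tF)(u^0|\ldots|u^n)&:=\gamma_vF(u^1|\ldots|u^n|vu^0).
\end{align}
Its chain complex is isomorphic to $D_\bullet(U,M)$, and its cyclic $k$-module is isomorphic to the cyclic dual of $C^\bullet(U,M)$.
\end{theorem}

Both theorems are proved from the definitions. The calculus on $\Coext$ over $\Cotor$ then follows, as it does in \cite{Ko4}, from the general operadic theorem of \cite{Ko1}; see Corollary~\ref{calculus}. It now holds for every left Hopf algebroid, and \S\ref{example} shows that this covers new cases. We do not revisit the application to Lie-Rinehart algebras in \cite[\S7]{Ko4}, which starts from the formul\ae\ recovered here.

\subsection{Notation and conventions}

We work over a commutative ring $k$. All $U$-modules are left modules. An unadorned $\otimes$ is the tensor product of $A$-bimodules, $x|y$ stands for $x\otimes y$, and $U^{\otimes0}=A$. The symbols $\Hom_A$ and $\Hom_\Aop$ denote left and right $A$-linear maps, respectively. A contraaction is written like an integral, with its variable as a subscript:
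\[
\gamma_vf(v):=\gamma\big(v\mapsto f(v)\big).
\]
Cyclic opposite modules and cyclic duals are recalled in Appendix~\ref{app}. As in \cite{Ko4}, we speak of $\Cotor$ and $\Coext$ when $U$ is flat and $M$ is injective as a right $A$-module. Statements about the complexes need neither assumption.

\section{Hopf algebroids and contramodules}

\subsection{Bialgebroids}

Let $(U,A)$ be a left bialgebroid \cite{Tak2,Boe}, with source $\src$, target $\tgt$, coproduct $\Delta u=u_{(1)}|u_{(2)}$, and counit $\gve$. Every $U$-module, and in particular $U$ itself, is an $A$-bimodule by $a\lact x\ract b:=\src(a)\tgt(b)x$. The $U$-modules form a monoidal category with product $\otimes$ and unit $A$, where
\[
u(x|y):=u_{(1)}x\,|\,u_{(2)}y,\qquad u\cdot a:=\gve(u\,\src(a)),
\]
and the forgetful functor to $A$-bimodules is strict monoidal. In particular, the identifications $a|x=a\lact x$ and $x|a=x\ract a$ are $U$-linear. An element $x$ of a $U$-module $X$ defines the $U$-linear map $\hat x\colon U\to X$, $u\mapsto ux$.

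\subsection{Left and right Hopf algebroids}

For a $U$-module $X$, let $U\otimes_\tgt X$ be the quotient of $U\otimes_kX$ by the relations $(u\,\tgt(a),x)=(u,\tgt(a)x)$, with $U$ acting on the first factor. Define $U\otimes_\src X$ in the same way. Following \cite{Sch}, one calls $U$ \emph{left Hopf}, respectively \emph{right Hopf}, if
\begin{align*}
\alpha_\ell&\colon U\otimes_\tgt U\to U\otimes U,\quad (u,v)\mapsto u(1|v),\qquad\text{respectively}\\
\alpha_r&\colon U\otimes_\src U\to U\otimes U,\quad (u,v)\mapsto u(v|1),
\end{align*}
is bijective. The \emph{translation maps} are $(u_+,u_-):=\alpha_\ell^{-1}(u|1)$ and $(u_{[+]},u_{[-]}):=\alpha_r^{-1}(1|u)$, with summation understood. Applying $\hat x\otimes\hat y$ to their defining equations gives
\begin{equation}
\label{transl}
u_+(x\,|\,u_-y)=ux\,|\,y,\qquad u_{[+]}(u_{[-]}x\,|\,y)=x\,|\,uy
\end{equation}
for elements $x,y$ of arbitrary $U$-modules. The next lemma is standard.

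\begin{lemma}
\label{free}
Let $X$ and $M$ be $U$-modules.
\begin{enumerate}
\item[(i)] If $U$ is left Hopf, then $U\otimes_\tgt X\to U\otimes X$, $(u,x)\mapsto u(1|x)$, is an isomorphism of $U$-modules, and $F\mapsto F(1|-)$ is a bijection $\Hom_U(U\otimes X,M)\to\Hom_\Aop(X,M)$.
\item[(ii)] If $U$ is right Hopf, then $F\mapsto F(-|1)$ is a bijection $\Hom_U(X\otimes U,M)\to\Hom_A(X,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\alpha_\ell$ commutes with right multiplication on the factor containing $v$, and the first map in (i) is $\alpha_\ell\otimes_UX$. The second claim is then the adjunction between induction and restriction along $\tgt$. For (ii), use $\alpha_r$ and $\src$.
\end{proof}

\subsection{Anti Yetter-Drinfel'd contramodules}

\begin{dfn}[{\cite[Def.~4.3]{Ko3}}]
\label{ayd}
A \emph{stable anti Yetter-Drinfel'd (aYD) contramodule} over a left Hopf algebroid is a $U$-module $M$ with a $k$-linear map $\gamma\colon\Hom_\Aop(U,M)\to M$ such that $\gamma_vf(a\lact v)=\gamma(f)\ract a$ and
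\begin{align}
\label{C1} \gamma_u\gamma_v\,g(u|v)&=\gamma_u\,g(\Delta u),\\
\label{C2} \gamma_v\big(m\ract(v\cdot a)\big)&=a\lact m,\\
\label{C3} u\,\gamma_vf(v)&=\gamma_v\big(u_{(2)+}f(u_{(2)-}vu_{(1)})\big),\\
\label{C4} \gamma_v(vm)&=m
\end{align}
for all $f\in\Hom_\Aop(U,M)$, $g\in\Hom_\Aop(U\otimes U,M)$, $m\in M$, $a\in A$, and $u\in U$.
\end{dfn}

These are the axioms used in \cite{Ko4}. Eq.~\eqref{C1} is contraassociativity and \eqref{C4} is stability. Eq.~\eqref{C2} is contraunitality for $a=1$; for general $a$, it says that the left $A$-action induced by $\gamma$ is $\lact$. Eq.~\eqref{C3} is the aYD condition. In \emph{op.~cit.}, the tensor $u_{(1)}|(u_{(2)+},u_{(2)-})$ appearing in it is written as $u_{+(1)}|(u_{+(2)},u_-)$. The two agree, since $\id\otimes\alpha_\ell$ sends both to $u_{(1)}|u_{(2)}|1$.

\emph{From now on, $U$ is a left Hopf algebroid and $M$ is a stable aYD contramodule.}

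\section{The complexes computing $\Cotor$, $\Coext$, and $\Ext$}
\label{complexes}

This section only recalls the objects named in Theorem~\ref{main}.

\subsection{Cotor and the cobar operad}

For $\gvf\in\cO(p)=U^{\otimes p}$ and $0\le i\le m$, consider the map
\[
\gvf_i:=\id^{\otimes i}\otimes\hat\gvf\otimes\id^{\otimes m-i}\colon\quad u^0|\ldots|u^m\ \longmapsto\ u^0|\ldots|u^i\gvf|\ldots|u^m.
\]
It is $U$-linear, being a tensor product of $U$-linear maps. The operad structure of \cite{Ko2,Ko4} is $\gvf\circ_i\psi:=\psi_{i-1}(\gvf)$, with identity $1_U$, multiplication $\mu:=1_U|1_U$, and unit $e:=1_A$. In other words, $\gvf\mapsto\hat\gvf$ identifies $\cO$ with the coendomorphism operad $\Hom_U(U,U^{\otimes\bullet})$, and $\hat\mu=\Delta$, $\hat e=\gve$. The cochain complex of $\cO$ is the cobar complex, with cohomology $\Cotor^\bullet_U(A,A)$.

\subsection{Coext}

The complex $D_n(U,M):=\Hom_\Aop(U^{\otimes n},M)$ has the differential $\sum_{i=0}^n(-1)^ib_i$, where
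\begin{equation}
\label{D}
(b_ig)(u^1|\ldots|u^{n-1}):=
\begin{cases}
g(1|u^1|\ldots|u^{n-1})&\text{if } i=0,\\
g(u^1|\ldots|\Delta u^i|\ldots|u^{n-1})&\text{if } 0<i<n,\\
\gamma_v\,g(u^1|\ldots|u^{n-1}|v)&\text{if } i=n.
\end{cases}
\end{equation}
Its homology is $\Coext^U_\bullet(A,M)$, for the following standard reason, \emph{cf.}~\cite{Pos}. For a right comodule $(P,\varrho)$, the space $\Cohom_U(P,M)$ is $\Hom_\Aop(P,M)$ modulo the relations $h\circ\varrho=\gamma_vh(-|v)$, where $h\in\Hom_\Aop(P\otimes U,M)$. If $P=X\otimes U$ is cofree, then $f\mapsto\gamma_vf(-|v)$ respects these relations by \eqref{C1}. The induced map to $\Hom_\Aop(X,M)$ has the inverse $g\mapsto g\circ(\id\otimes\gve)$, by \eqref{C2} and the relation for $h=f\circ(\id\otimes\gve\otimes\id)$. Now $\Coext$ is the homology of $\Cohom_U(-,M)$ applied to the cobar resolution $U^{\otimes\bullet}\otimes U$ of $A$. The cofaces of this resolution prepend $1$ or apply $\Delta$ to one factor, so they become \eqref{D}.

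\subsection{Ext}

Let $C^n(U,M):=\Hom_\Aop(U^{\otimes_\tgt n},M)$ and $C^0(U,M):=M$. The cocyclic structure of \cite{Ko3}, in the convention of \cite{Ko4}, is
\begin{align*}
(\delta_jc)(u^1,\ldots,u^{n+1})&:=
\begin{cases}
u^1c(u^2,\ldots,u^{n+1})&\text{if } j=0,\\
c(u^1,\ldots,u^ju^{j+1},\ldots,u^{n+1})&\text{if } 1\le j\le n,\\
c\big(u^1,\ldots,u^n\,\tgt(\gve(u^{n+1}))\big)&\text{if } j=n+1,
\end{cases}\\
(\sigma_jc)(u^1,\ldots,u^{n-1})&:=c(u^1,\ldots,u^j,1,u^{j+1},\ldots,u^{n-1}),\qquad 0\le j<n,\\
(\tau c)(u^1,\ldots,u^n)&:=\gamma_v\big(z_+\,c(z_-v,u^1_{(1)},\ldots,u^{n-1}_{(1)})\big),
\end{align*}
where $z$ abbreviates $u^1_{(2)}\cdots u^{n-1}_{(2)}u^n$, and $\tau=\id$ in degree zero. The last coface $\delta_{n+1}$ plays no part in the cyclic dual.

\section{The complex computing $\Coext$ as a cyclic opposite module}

\subsection{Rotating the arguments}

The following lemma contains all the work with the contraaction that the proof requires.

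\begin{lemma}
\label{rotation}
For $U$-modules $X,Y,Z$, the formula
\[
(\rho_YF)(y|x):=\gamma_vF(x|vy)
\]
defines a map $\rho_Y\colon\Hom_U(X\otimes Y,M)\to\Hom_U(Y\otimes X,M)$. It is the identity if $X=A$ or $Y=A$, and $\rho_Y\rho_Z=\rho_{Y\otimes Z}$ on $\Hom_U(X\otimes Y\otimes Z,M)$.
\end{lemma}

\begin{proof}
The map $v\mapsto F(x|vy)$ is right $A$-linear, so $\gamma$ can be applied to it. For any right $A$-linear $h\colon Y\otimes Z\to M$, Eq.~\eqref{C1} with $g=h\circ(\hat y\otimes\hat z)$ reads
\begin{equation}
\label{fubini}
\gamma_u\gamma_v\,h(uy|vz)=\gamma_u\,h\big(u(y|z)\big).
\end{equation}
Using \eqref{C2}, and then \eqref{fubini} with $Z=A$ and $h=F(x|-)$, we get
\[
\gamma_uF(a\lact x\,|\,uy)=\gamma_u\gamma_vF(x\,|\,uy\,|\,v\cdot a)=\gamma_uF\big(x\,|\,u(y\ract a)\big).
\]
Hence $\rho_YF$ is well defined on $Y\otimes X$.

By \eqref{transl} and the $U$-linearity of $F$, the map $f(v):=F(x|vy)$ satisfies $u_+f(u_-v)=F(ux|vy)$ for all $u,v\in U$. For this $f$, Eq.~\eqref{C3} therefore reads
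\[
u\,\gamma_vF(x|vy)=\gamma_vF(u_{(2)}x\,|\,vu_{(1)}y),
\]
which says that $\rho_YF$ is $U$-linear.

If $X=A$, then $(\rho_YF)(y)=\gamma_v(vF(y))=F(y)$ by \eqref{C4}. If $Y=A$, then $\rho_YF=F$ is \eqref{C2}. Finally, \eqref{fubini} gives
\[
(\rho_Y\rho_ZF)(y|z|x)=\gamma_u\gamma_vF(x|uy|vz)=(\rho_{Y\otimes Z}F)(y|z|x).\qedhere
\]
\end{proof}

The operator $t$ from \eqref{Nt} is $\rho_U$. By the lemma, it maps $\cN(n)$ to itself, and its powers are
\begin{equation}
\label{powers}
(t^rF)(y|x)=\gamma_vF(x|vy),\qquad y\in U^{\otimes r},\ x\in U^{\otimes n+1-r},\ 0\le r\le n+1.
\end{equation}
For $r=n+1$ we are in the case $X=A$, so that $t^{n+1}=\id$.

\subsection{The action of the operad}

\begin{theorem}
\label{opposite}
Eqs.~\eqref{Ni} and \eqref{Nt} make $\cN$ a cyclic unital opposite $\cO$-module.
\end{theorem}

\begin{proof}
By definition, $\gvf\bullet_iF=F\circ\gvf_i$. This map is $U$-linear, and $1_U\bullet_iF=F$. For $\gvf\in\cO(p)$ and $\psi\in\cO(q)$, we have
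\[
\psi_j\circ\gvf_i=
\begin{cases}
\gvf_{i+q-1}\circ\psi_j&\text{if } j<i,\\
(\gvf\circ_{j-i+1}\psi)_i&\text{if } i\le j<i+p,\\
\gvf_i\circ\psi_{j-p+1}&\text{if } i+p\le j.
\end{cases}
\]
Indeed, in the first and last case the two maps act on different tensor factors, and the middle case is the $U$-linearity $\psi_{j-i}(u\gvf)=u\,\psi_{j-i}(\gvf)$. In each case, one side is defined precisely when the other is. Composing with $F$ gives the relations \eqref{A1}, including those with $i=0$ or $j=0$.

For $0\le i\le n-p$, $u\in U$, and $x\in U^{\otimes n-p+1}$, we have
\[
\big(t(\gvf\bullet_iF)\big)(u|x)=\gamma_vF\big(\gvf_i(x)\,|\,vu\big)=(\gvf\bullet_{i+1}tF)(u|x).
\]
Together with $t^{n+1}=\id$, this is \eqref{A2}.
\end{proof}

\begin{theorem}
\label{coext}
The map $F\mapsto F(1|-)$ is an isomorphism from the chain complex of $\cN$ to $D_\bullet(U,M)$.
\end{theorem}

\begin{proof}
It is bijective by Lemma~\ref{free}(i). For $i<n$, the face $d_i$ from \eqref{A3} is precomposition with $\Delta$ in position $i$. As $\Delta1=1|1$, it corresponds to $b_i$. The last face corresponds to $b_n$, because $(d_nF)(1|x)=(tF)(1|1|x)=\gamma_vF(1|x|v)$.
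\end{proof}

\section{The cyclic dual of the complex computing $\Ext$}

\subsection{Evaluation on the bar resolution}

Define tensors $[u^1,\ldots,u^n]\in U^{\otimes n+1}$ recursively by
\[
[\,]:=1_U,\qquad [u^1,\ldots,u^n]:=1\,|\,u^1[u^2,\ldots,u^n].
\]
By Lemma~\ref{free}(i) and induction on $n\ge1$, the map $(u^1,\ldots,u^n)\mapsto u^1[u^2,\ldots,u^n]$ is an isomorphism of $U$-modules $U^{\otimes_\tgt n}\to U^{\otimes n}$. By the same lemma,
\[
\Theta\colon\cN(n)\to C^n(U,M),\qquad(\Theta F)(u^1,\ldots,u^n):=F[u^1,\ldots,u^n],
\]
is therefore bijective for all $n\ge0$.

\begin{theorem}
\label{dual}
The map $\Theta t^{-1}$ is an isomorphism from the cyclic $k$-module underlying $\cN$ to the cyclic dual of $C^\bullet(U,M)$.
\end{theorem}

\begin{proof}
The definition of the brackets gives
\[
\mu_0[u^1,\ldots,u^n]=[1,u^1,\ldots,u^n],\qquad e_0[u^1,\ldots,u^n]=u^1[u^2,\ldots,u^n],
\]
and the $U$-linearity of $\gvf_j$ gives $\gvf_{j+1}[u^1,\ldots,u^n]=1\,|\,u^1\gvf_j[u^2,\ldots,u^n]$. By induction on $j$, the map $\mu_j$ inserts an entry $1$ after $u^j$, and for $0<j<n$ the map $e_j$ multiplies the entries $u^j$ and $u^{j+1}$. Hence, for $F\in\cN(n)$,
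\begin{equation}
\label{thetasimp}
\Theta(\mu\bullet_jF)=\sigma_j\Theta F\quad(0\le j<n),\qquad
\Theta(e\bullet_jF)=\delta_j\Theta F\quad(0\le j\le n).
\end{equation}
Induction on $n\ge1$ shows that $[u^1,\ldots,u^n]=y|z$, where $y=[u^1_{(1)},\ldots,u^{n-1}_{(1)}]$ and $z=u^1_{(2)}\cdots u^{n-1}_{(2)}u^n$, with summation understood. By \eqref{powers} and \eqref{transl},
\[
(t^nF)(y|z)=\gamma_vF(z|vy)=\gamma_v\big(z_+F(1\,|\,z_-vy)\big).
\]
Since $1\,|\,z_-vy=[z_-v,u^1_{(1)},\ldots,u^{n-1}_{(1)}]$ and $t^n=t^{-1}$, this means that
\begin{equation}
\label{thetatau}
\Theta t^{-1}=\tau\Theta.
\end{equation}
It remains to shift the indices by one. We have
\begin{equation}
\label{shift}
t^{-1}d_i\,tF=\mu\bullet_{i-1}F\quad(1\le i\le n),\qquad t^{-1}s_j\,tF=e\bullet_jF\quad(0\le j\le n).
\end{equation}
These are instances of \eqref{A2}, except for $i=n$. In that case, repeated use of \eqref{A2} gives $t^{-1}d_ntF=t^{n-1}(\mu\bullet_0t^2F)=\mu\bullet_{n-1}F$.

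By \eqref{thetasimp}--\eqref{shift}, the bijection $\Theta t^{-1}$ carries $d_i$ to $\sigma_{i-1}$ for $i\ge1$, $s_j$ to $\delta_j$, and $t$ to $\tau^{-1}$. It therefore carries $d_0=d_nt^{-1}$ to $\sigma_{n-1}\tau$. These are the operators \eqref{A4}.
\end{proof}

This completes the proof of Theorem~\ref{main2}.

\subsection{The case of a left and right Hopf algebroid}
\label{right}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{free}(ii), the map
\[
\Phi\colon\cN(n)\to\cM(n),\qquad(\Phi F)(x):=(t^{-1}F)(x|1)=\gamma_vF(1|vx),
\]
is bijective; the second expression comes from \eqref{powers}. Transport the structure of Theorem~\ref{opposite} along $\Phi$. Then $\cM$ is a cyclic unital opposite $\cO$-module, and its chain complex is isomorphic to $D_\bullet(U,M)$ by Theorem~\ref{coext}.

To find the formul\ae, write $G:=t^{-1}F$ and $f:=\Phi F=G(-|1)$. By \eqref{transl},
\[
G(-|u)=u\hit f.
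\]
For $i\ge1$, Eq.~\eqref{A2} gives $\Phi(\gvf\bullet_iF)=(\gvf\bullet_{i-1}G)(-|1)$, which is \eqref{Mi}. Next,
\[
\Phi(tF)(u^1|\ldots|u^n)=(tG)(u^1|\ldots|u^n|1)=\gamma_vG(u^2|\ldots|u^n|1|vu^1),
\]
which is \eqref{Mt}. For $\gvf=u|y$ and $x\in U^{\otimes m}$, we use \eqref{powers} twice and then \eqref{transl}:
\begin{align*}
\Phi(\gvf\bullet_0F)(x)&=\gamma_vF(u|y|vx)=(t^{m+1}G)(x|u|y)\\
&=\gamma_vG\big(y\,|\,v(x|u)\big)=\gamma_v\big(v_{[+]}G(v_{[-]}y\,|\,x\,|\,u)\big).
\end{align*}
This is \eqref{M0}.

Finally, repeated use of $u|x=u_+(1|u_-x)$ gives
\[
u^1|\ldots|u^n|1=u^1_+[u^1_-u^2_+,\ldots,u^{n-1}_-u^n_+,u^n_-].
\]
Applying $G$ yields $f=\xi\Theta G$, that is, $\Phi=\xi\circ\Theta t^{-1}$. By Theorem~\ref{dual}, $\xi$ is an isomorphism of cyclic $k$-modules.
\end{proof}

\begin{rem}
The faces and degeneracies of $\cM$ listed in \cite[Lem.~4.2]{Ko4} are the cases $\gvf=\mu$ and $\gvf=e$ of \eqref{Mi}, the case $u=y=1$ of \eqref{M0}, and $(d_nf)(x)=G(x|1|1)=f(x|1)$, which follows from \eqref{shift}. Formula \eqref{M0} presupposes $p\ge1$. For $p=0$, the operation $\bullet_0$ is determined by \eqref{Mi}, \eqref{Mt}, and \eqref{A2}.
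\end{rem}

\section{The noncommutative calculus on $\Coext$ over $\Cotor$}

We pass to the calculus by the same general result as \cite{Ko4}. It concerns arbitrary operads and was not used above.

\begin{theorem}[{\cite[Thm.~5.4]{Ko1}, see also \cite[\S6]{FK}}]
\label{general}
Let $\cN$ be any cyclic unital opposite module over an operad with multiplication $(\cO,\mu,e)$. For $\gvf\in\cO(p)$ and $F\in\cN(n)$, put
\begin{gather*}
\iota_\gvf F:=(\mu\circ_2\gvf)\bullet_0F,\qquad BF:=\sum_{i=0}^n(-1)^{in}\,e\bullet_0t^iF,\\
\cL_\gvf F:=\sum_{i=1}^{n-p+1}(-1)^{(p-1)(i-1)}\gvf\bullet_iF+\sum_{i=1}^p(-1)^{n(i-1)+p-1}\gvf\bullet_0t^{i-1}F.
\end{gather*}
On the normalised complexes, these operators are part of a homotopy noncommutative calculus, whose homotopies are also built from the operadic operations and $t$. In particular, $H_\bullet(\cN)$ is a BV module over the Gerstenhaber algebra $H^\bullet(\cO)$: on homology, $B^2=0$ and
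\[
\iota_{\gvf\smallsmile\psi}=\iota_\gvf\iota_\psi,\quad
\cL_{\{\gvf,\psi\}}=[\cL_\gvf,\cL_\psi],\quad
[\iota_\gvf,\cL_\psi]=\iota_{\{\gvf,\psi\}},\quad
\cL_\gvf=[B,\iota_\gvf].
\]
\end{theorem}

Together with Theorems~\ref{opposite} and~\ref{coext}, this gives:

\begin{cor}
\label{calculus}
For a left Hopf algebroid $(U,A)$ and a stable aYD contramodule $M$, the pair $\big(\cO,D_\bullet(U,M)\big)$ carries a homotopy noncommutative calculus. In particular, $\Coext^U_\bullet(A,M)$ is a BV module over $\Cotor^\bullet_U(A,A)$.
\end{cor}

If $U$ is also right Hopf, \S\ref{right} identifies this calculus with that of \cite[Cor.~6.2]{Ko4}, homotopies included, because the underlying cyclic opposite modules are isomorphic. On $D_\bullet(U,M)$, the contraction is simply the insertion $\iota_\gvf g=g(\gvf|-)$, since $\mu\circ_2\gvf=1|\gvf$.

\section{Example: Hopf algebras with non-bijective antipode}
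\label{example}

A Hopf algebra $H$ over a field $k$ is a left Hopf algebroid over $A=k$, with $(u_+,u_-)=(u_{(1)},S(u_{(2)}))$. It is right Hopf only if the antipode $S$ is bijective, and this can fail \cite{Tak1}. Nonzero coefficients exist nevertheless. Take $M=\Hom_k(H,k)$ with
\[
(um)(h):=m(hu),\qquad\gamma(f)(h):=f\big(S(h_{(3)})h_{(1)}\big)(h_{(2)}).
\]
Evaluated at $h$, both sides of \eqref{C1} equal $g\big(S(h_{(5)})h_{(1)}\,|\,S(h_{(4)})h_{(2)}\big)(h_{(3)})$, and both sides of \eqref{C3} equal $f\big(S(h_{(3)}u_{(3)})h_{(1)}u_{(1)}\big)(h_{(2)}u_{(2)})$. Eq.~\eqref{C2} follows from counitality, and \eqref{C4} from $h_{(2)}S(h_{(3)})h_{(1)}=h$. Hence Corollary~\ref{calculus} applies to $(H,M)$ for every Hopf algebra $H$.

\appendix

\section{Cyclic opposite modules and cyclic duals}
\label{app}

\subsection{Cyclic opposite modules}

Let $(\cO,\mu,e)$ be a nonsymmetric operad with multiplication in $k$-modules. A \emph{cyclic unital opposite $\cO$-module} \cite[Def.~3.1]{Ko1} consists of $k$-modules $\cN(n)$ for $n\ge0$, linear maps $t\colon\cN(n)\to\cN(n)$, and bilinear operations
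\[
\bullet_i\colon\cO(p)\times\cN(n)\to\cN(n-p+1),\qquad0\le i\le n-p+1,
\]
which are taken to be zero outside this range. The identity of $\cO$ must act as the identity, and for $\gvf\in\cO(p)$, $\psi\in\cO(q)$, and $F\in\cN(n)$, one requires
\begin{gather}
\label{A1}
\gvf\bullet_i(\psi\bullet_jF)=
\begin{cases}
\psi\bullet_j(\gvf\bullet_{i+q-1}F)&\text{if } j<i,\\
(\gvf\circ_{j-i+1}\psi)\bullet_iF&\text{if } i\le j<i+p,\\
\psi\bullet_{j-p+1}(\gvf\bullet_iF)&\text{if } i+p\le j,
\end{cases}\\
\label{A2}
t^{n+1}F=F,\qquad t(\gvf\bullet_iF)=\gvf\bullet_{i+1}tF\quad(0\le i\le n-p).
\end{gather}
The \emph{underlying cyclic $k$-module} \cite[Prop.~3.5]{Ko1} has the cyclic operator $t$ and
\begin{equation}
\label{A3}
d_iF:=\mu\bullet_iF\ \ (0\le i<n),\quad d_nF:=\mu\bullet_0tF,\quad s_jF:=e\bullet_{j+1}F\ \ (0\le j\le n).
\end{equation}
Its chain complex has the differential $\sum_{i=0}^n(-1)^id_i$.

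\subsection{The cyclic dual}

Connes' self-duality of the cyclic category \cite{Con} turns a cocyclic $k$-module $(C^\bullet,\delta_j,\sigma_j,\tau)$ into a cyclic one on the same spaces. In the convention of \cite{Ko4}, its operators in degree $n$ are
\begin{equation}
\label{A4}
d_0:=\sigma_{n-1}\tau,\quad d_i:=\sigma_{i-1}\ \ (1\le i\le n),\quad s_j:=\delta_j\ \ (0\le j\le n),\quad t:=\tau^{-1}.
\end{equation}

\end{document}
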